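\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\sm}{\setminus}
\newcommand{\CC}{\mathcal{C}}
\newcounter{claim}
\newenvironment{claim}{\refstepcounter{claim}\par\medskip\noindent(\theclaim)\ \itshape}{\par\medskip}
\newcommand{\bpc}{\noindent\emph{Proof of~(\theclaim).} }
\newcommand{\epc}{This proves~(\theclaim).}

\title{Hadwiger's conjecture for (even hole, pyramid)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Even-hole-free graphs with no $K_t$ minor have bounded tree-width [Aboulker, Adler, Kim, Sintiari and Trotignon, 2021]. We look for exact consequences of excluding $K_t$.

We prove that every (even hole, pyramid)-free graph of minimum degree $d$ has a $K_{d+1}$ minor, which is best possible for every $d$. So the $K_t$-minor-free graphs of this class are $(t-2)$-degenerate, and the class satisfies Hadwiger's conjecture, also for list coloring. The minor is located by maximum cardinality search: in any ordering produced by this search, the earlier neighbors of each vertex are the roots of a clique minor. This extends the theorem of Tarjan and Yannakakis on chordal graphs.

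We conjecture that the same holds for all even-hole-free graphs. We do not prove this.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A \emph{hole} is an induced cycle on four or more vertices, and it is \emph{even} if it has an even number of vertices. A graph is \emph{$\mathcal H$-free} if none of its induced subgraphs is isomorphic to a member of $\mathcal H$. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$, and $h(G)$ for the largest $t$ such that $K_t$ is a minor of $G$. A graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbors.

A recurring question is how much of the theory of chordal graphs survives when odd holes are allowed. A chordal graph has tree-width and degeneracy both equal to $\omega-1$. In contrast, the layered wheels of Sintiari and Trotignon~\cite{ST} have no even hole, no $K_4$ and no pyramid (see Section~\ref{sec:notation} for the definition), and yet their tree-width is unbounded. Aboulker, Adler, Kim, Sintiari and Trotignon~\cite{AAKST} showed that the picture is restored, qualitatively, if cliques are replaced by clique minors: the tree-width of an even-hole-free graph $G$ is bounded by a function of $h(G)$. They also studied the clique minors of (even hole, pyramid)-free graphs of maximum degree~$4$. We prove an exact relation between degrees and clique minors for all (even hole, pyramid)-free graphs.

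\paragraph{Background.}
The two conjectures of~\cite{AAKST} on graphs of bounded degree were proved by Abrishami, Chudnovsky and Vu\v{s}kovi\'c~\cite{ACV} and by Korhonen~\cite{Kor}. Recently, Dallard, Gollin and Munaro~\cite{DGM} showed that even-hole-free graphs have tree-width $O(h(G))$.

The best known exact statement proposed for clique minors is Hadwiger's conjecture~\cite{Had}, that $\chi(G)\le h(G)$. It was disproved in 2026~\cite{OAI}, so the question is now for which classes it holds. It holds for line graphs~\cite{RS} and more generally for quasi-line graphs~\cite{CF}. To our knowledge it is open for even-hole-free graphs, and was open for (even hole, pyramid)-free graphs.

The closest earlier results are the following. Chudnovsky and Seymour~\cite{CS} proved that every even-hole-free graph has a vertex whose neighborhood is the union of two cliques. Hence even-hole-free graphs with no $K_t$ minor are $(2t-4)$-degenerate. Song~\cite{Song} used this theorem to color them with $2t-5$ colors when $t\geq 7$. Maffray, Penev and Vu\v{s}kovi\'c~\cite{MPV} proved Hadwiger's conjecture for rings, and deduced it for the (theta, prism, pyramid)-free graphs whose only wheels are twin wheels and universal wheels. That class does not contain the layered wheels. See~\cite{CV} for a survey of other hereditary classes.

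\paragraph{Our contributions.}
In arbitrary graphs, the minimum degree needed to force a $K_t$ minor has order $t\sqrt{\log t}$~\cite{Kos,Tho}. We believe that in the absence of even holes, the complete graphs are extremal.

\begin{conjecture}\label{conj:main}
Every even-hole-free graph of minimum degree $d$ has a $K_{d+1}$ minor.
\end{conjecture}

This would imply Hadwiger's conjecture for even-hole-free graphs. We fall short of the full conjecture, and prove it for graphs with no pyramid.

\begin{theorem}\label{thm:degree}
Every (even hole, pyramid)-free graph of minimum degree $d$ has a $K_{d+1}$ minor.
\end{theorem}

\begin{corollary}\label{cor:hadwiger}
Let $t\geq 2$ and let $G$ be an (even hole, pyramid)-free graph on $n$ vertices with no $K_t$ minor. Then $G$ is $(t-2)$-degenerate, and so it is $(t-1)$-colorable and $(t-1)$-choosable. If $n\geq t-2$, then $G$ has at most $(t-2)n-\binom{t-1}{2}$ edges. All these bounds are sharp.
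\end{corollary}

Both statements follow from a theorem that tells where the minor is. An ordering of the vertices is a \emph{maximum cardinality search ordering}, or \emph{MCS ordering}, if it is obtained by repeatedly choosing a vertex with the largest number of already chosen neighbors. Let $\CC$ be the class of (square, theta, prism, pyramid, even wheel)-free graphs. It contains all (even hole, pyramid)-free graphs.

\begin{theorem}\label{thm:mcs}
Let $G\in\CC$, fix an MCS ordering of $G$, and let $v$ be a vertex with $d$ earlier neighbors. Then $G$ has a $K_{d+1}$ minor in which $v$ and these $d$ neighbors lie in distinct branch sets, and every branch set is a path.
\end{theorem}

Tarjan and Yannakakis~\cite{TY} proved that in a chordal graph the earlier neighbors of $v$ form a clique. In an arbitrary graph, Lucena~\cite{Luc} proved that their number is at most the tree-width. It cannot be bounded in terms of $h(G)$, since it is unbounded on planar graphs~\cite{BK}.

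The proof starts from a fact due to Mader~\cite{Mad}: every graph of minimum degree $d\geq 1$ has two adjacent vertices joined by $d$ internally disjoint paths. Nagamochi and Ibaraki~\cite{NI} found such pairs with maximum cardinality search. Our contribution is to show that in $\CC$, for a suitable pair, the paths can be chosen so that any two of them are joined by an edge. For this we combine the search with a theorem on wheels of Chudnovsky, Thomass\'e, Trotignon and Vu\v{s}kovi\'c~\cite{CTTV}. Apart from Menger's theorem, this is the only outside result used to prove Theorem~\ref{thm:mcs}.

\paragraph{Structure of the paper.}
Section~\ref{sec:notation} gives the definitions. Section~\ref{sec:holes} describes how vertices and paths attach to a hole, and Section~\ref{sec:mcs} studies MCS orderings. The results above are proved in Section~\ref{sec:main}. Section~\ref{sec:open} explains what is missing for Conjecture~\ref{conj:main}.

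\section{Notation}\label{sec:notation}

We identify an induced subgraph with its vertex set. The set of neighbors of $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. From now on, \emph{paths} are induced, and may consist of one vertex. The \emph{length} of a path $P$ is its number of edges, $P^*$ is its set of internal vertices, and $aPb$ is its subpath from $a$ to $b$. Two disjoint sets \emph{touch} if some edge joins them, and are \emph{anticomplete} otherwise. A $K_t$ minor is given by $t$ disjoint connected sets, the \emph{branch sets}, that pairwise touch.

A \emph{square} is a hole on four vertices. In the next three definitions, the graph has no edges other than those mentioned.
\begin{itemize}
\item A \emph{theta} consists of two vertices, its \emph{ends}, and three internally disjoint paths of length at least~$2$ between them.
\item A \emph{prism} consists of two disjoint triangles and three disjoint paths, each joining a vertex of the first triangle to a vertex of the second.
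\item A \emph{pyramid} consists of a triangle, a further vertex called the \emph{apex}, and three paths from the apex to the three vertices of the triangle. The paths share only the apex, and at most one of them has length~$1$.
\end{itemize}
An \emph{even wheel} is a hole together with a vertex whose number of neighbors in the hole is even and at least~$4$. It is well known that thetas, prisms and even wheels contain even holes (see~\cite{CTTV}). So every (even hole, pyramid)-free graph belongs to $\CC$.

Let $H$ be a hole and $w\notin H$. We call $w$ \emph{local} for $H$ if $N(w)\cap H$ is empty or is a path on at most three vertices, and \emph{major} for $H$ otherwise. A \emph{$w$-sector} is a subpath of $H$ of length at least~$1$ in which the neighbors of $w$ are exactly the two ends.

\section{Attachments to a hole}\label{sec:holes}

Throughout this section $G\in\CC$ and $H$ is a hole of $G$. The three lemmas are of a standard kind.

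\begin{lemma}\label{l:vertex}
Let $w\notin H$. If $w$ has exactly two neighbors in $H$, then they are adjacent. If it has exactly three, then they form a path or are pairwise non-adjacent.
\end{lemma}

\begin{proof}
Otherwise $H\cup\{w\}$ is a theta or a pyramid.
\end{proof}

In particular, a major vertex has at least three neighbors in $H$, and they do not lie in a three-vertex path of $H$. So our major vertices are those of~\cite{CTTV}.

\begin{theorem}[Chudnovsky, Thomass\'e, Trotignon and Vu\v{s}kovi\'c~\cite{CTTV}]\label{th:wheel}
If $w$ is major for $H$ and $C$ is a component of $G\sm N[w]$, then some $w$-sector $x\dots y$ satisfies $N(C)\subseteq\{x,y\}\cup(N(w)\sm H)$.
\end{theorem}

Here $N(C)$ is the set of vertices outside $C$ with a neighbor in $C$. We use the theorem as follows. If $D$ is a connected set disjoint from $N[w]$, then at most two vertices of $N(w)\cap H$ have a neighbor in $D$, and if two do, then they are the ends of a $w$-sector.

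\begin{lemma}\label{l:path}
Let $s\in H$ and let $Q=c\dots s$ be a path of length at least~$2$ that meets $H$ only in $s$. Suppose that $Q^*$ is anticomplete to $H\sm\{s\}$. Then $c$ has at most one neighbor in $H$, and any such neighbor is adjacent to $s$.
\end{lemma}

\begin{proof}
The vertex $c$ is not adjacent to $s$. Suppose it has a neighbor in the path $H\sm\{s\}$, and let $p$ and $q$ be the first and the last one. If $p$ and $q$ are distinct and non-adjacent, then $Q$ and the subpaths of $H$ from $s$ to $p$ and from $s$ to $q$ form a theta with ends $c$ and $s$. If they are adjacent, then $H\cup Q$ is a pyramid with triangle $cpq$ and apex $s$. So $p=q$. If $p$ is not adjacent to $s$, then $H\cup Q$ is a theta with ends $p$ and $s$.
\end{proof}

\begin{lemma}\label{l:cap}
Let $uv$ be an edge of $H$ and let $x\notin H$ satisfy $N(x)\cap H=\{u,v\}$. Let $Q$ be a path with end $x$ that is disjoint from $H$. If $Q\sm\{x\}$ is anticomplete to $\{u,v\}$, then it is anticomplete to $H$.
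\end{lemma}

\begin{proof}
Otherwise, let $c$ be the first vertex of $Q$ after $x$ with a neighbor in $H$. Let $p$ and $q$ be its first and last neighbors in the path $H\sm\{u,v\}$. If $p=q$, then $H\cup xQc$ is a pyramid with triangle $xuv$ and apex $p$. If $p$ and $q$ are adjacent, it is a prism with triangles $xuv$ and $cpq$. In the remaining case, deleting the vertices strictly between $p$ and $q$ leaves a pyramid with triangle $xuv$ and apex $c$.
\end{proof}

\section{Maximum cardinality search}\label{sec:mcs}

Fix an MCS ordering $<$ of a graph $G$. A \emph{prefix} is an initial segment of the ordering, possibly empty. We write $W_t$ for the set of vertices before $t$, and $d_W(z)=|N(z)\cap W|$. The defining property of the ordering is that
\[
d_{W_t}(t)\geq d_{W_t}(z)\qquad\text{whenever } t<z .
\]
The first three lemmas hold in every graph.

Let $S\subseteq V(G)$. A prefix $F$ is \emph{$S$-flat} if $d_F(z)\le|S\cap F|$ for all $z\notin F$. The empty prefix is $S$-flat.

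\begin{lemma}\label{l:flat}
Let $W$ be a prefix, let $F$ be the largest $S$-flat prefix included in $W$, and put $M=W\sm(F\cup S)$.
\begin{enumerate}
\item[(a)] Every $z\notin W$ has at most $|S\cap W|$ neighbors in $W\sm M$.
\item[(b)] Every vertex $t$ with $F\subsetneq W_t\subseteq W$ has a neighbor in $M\cap W_t$.
\item[(c)] The intersection of $M$ with any prefix is empty or connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W'$ be a prefix with $F\subseteq W'\subseteq W$, and let $z\notin W'$. Then $z$ has at most $|S\cap F|$ neighbors in $F$, and the rest of $W'\sm M$ is $(S\cap W')\sm F$. So $z$ has at most $|S\cap W'|$ neighbors in $W'\sm M$. Taking $W'=W$ gives~(a).

In~(b), the prefix $W_t$ is not $S$-flat, so some vertex outside $W_t$ has more than $|S\cap W_t|$ neighbors in it. By the MCS property, so does $t$. Taking $W'=W_t$ and $z=t$ gives~(b).

By~(b), every vertex of $M$ except the first has an earlier neighbor in $M$. This gives~(c).
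\end{proof}

The next lemma is a form of the connectivity theorem of~\cite{Mad,NI}.

\begin{lemma}\label{l:link}
Let $W$ be a prefix and $u,v\notin W$. Suppose that the sets $L=(N(v)\sm N(u))\cap W$ and $R=(N(u)\sm N(v))\cap W$ both have at least $k$ vertices. Then $W$ contains $k$ disjoint paths from $L$ to $R$ whose internal vertices are adjacent to neither $u$ nor $v$.
\end{lemma}

\begin{proof}
Let $X=N(u)\cap N(v)\cap W$, and let $S'\subseteq W\sm X$ have fewer than $k$ vertices. Apply Lemma~\ref{l:flat} with $S=X\cup S'$. Each of $u$ and $v$ has more than $|S|$ neighbors in $W$, and so has one in the connected set $M$. Hence $S'$ does not meet all paths from $L$ to $R$ in $W\sm X$. By Menger's theorem there are $k$ disjoint such paths. If they are chosen minimal, their internal vertices avoid $L\cup R$.
\end{proof}

For a prefix $W$ and a vertex $v\notin W$, the \emph{$v$-components} of $W$ are the components of $W\sm N(v)$.

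\begin{lemma}\label{l:comp}
Let $W$ be a prefix, $v\notin W$ and $T=N(v)\cap W$.
\begin{enumerate}
\item[(a)] Every $a\in T$ has a neighbor in each $v$-component that contains a vertex later than $a$.
\item[(b)] If $b,c\in T$ are non-adjacent and $b<c$, then some $v$-component contains a neighbor of $c$ and a neighbor of each $a\in T$ with $a\le b$.
\end{enumerate}
In particular, any two non-adjacent vertices of $T$ are the ends of a path with interior in $W\sm N(v)$.
\end{lemma}

\begin{proof}
Observe first that if $a\in T$ and $S=T\sm\{a\}$, then no prefix $F\subseteq W$ containing $a$ is $S$-flat, because $d_F(v)=|S\cap F|+1$.

For~(a), let $w\in W\sm T$ be later than $a$. Apply Lemma~\ref{l:flat} to $W$ with $S=T\sm\{a\}$. By the observation, $a,w\in M$. Since $M$ is connected and $M\cap T=\{a\}$, the $v$-component containing $w$ contains a neighbor of $a$.

For~(b), apply Lemma~\ref{l:flat} to the prefix $W_c$ with $S=T\sm\{b\}$. By the observation, $M\cap T=\{b\}$. So $F\subsetneq W_c$, and $c$ has a neighbor in $M$. This neighbor is not $b$, so it lies in a component $D$ of $M\sm\{b\}$. Since $M$ is connected, $b$ also has a neighbor in $D$. Let $C$ be the $v$-component of $W$ that includes $D$, and let $a\in T$ with $a<b$. If some vertex of $D$ is later than $a$, then $a$ has a neighbor in $C$ by~(a). Otherwise $D\subseteq M\cap W_a$. The set $M\cap W_a$ is then non-empty, connected and disjoint from $T$, so it is included in $C$. Also $F\subsetneq W_a$, so $a$ has a neighbor in $M\cap W_a$ by Lemma~\ref{l:flat}(b).
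\end{proof}

\begin{lemma}\label{l:local}
Suppose that $G\in\CC$. If $W$ is a prefix and $v\notin W$, then $v$ is local for every hole included in $W$.
\end{lemma}

\begin{proof}
Suppose that $v$ is major for a hole $H\subseteq W$. If $v$ has exactly three neighbors in $H$, they are pairwise non-adjacent by Lemma~\ref{l:vertex}. By Lemma~\ref{l:comp}(b), some $v$-component contains a neighbor of each of them, contrary to Theorem~\ref{th:wheel}. So $v$ has at least four neighbors in $H$, and some two of them are not the ends of a $v$-sector. These two are non-adjacent, and Lemma~\ref{l:comp}(b) again contradicts Theorem~\ref{th:wheel}.
\end{proof}

\section{Clique minors in (even hole, pyramid)-free graphs}\label{sec:main}

We are ready for the main proof.

\begin{proof}[Proof of Theorem~\ref{thm:mcs}]
Let $T=N(v)\cap W_v$, so that $|T|=d$. We may assume that $T$ is not a clique. Let $u$ be the last vertex of $T$ that is non-adjacent to some other vertex of $T$, and let $Z$ be the set of vertices of $T$ later than $u$. Each vertex of $Z$ is adjacent to all other vertices of $T$. Put $W=W_u$ and
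\[
X=N(u)\cap N(v)\cap W,\qquad L=(N(v)\cap W)\sm X,\qquad R=(N(u)\cap W)\sm X .
\]
Then $T$ is the disjoint union of $Z$, $\{u\}$, $X$ and $L$. The choice of $u$ gives $L\neq\emptyset$, and the MCS property gives $|R|\geq|L|$. Since $W\cup\{u\}$ is a prefix, Lemma~\ref{l:local} shows that
\begin{equation}\tag{$*$}\label{eq:local}
v\text{ is local for every hole included in }W\cup\{u\}.
\end{equation}

Call a vertex of $W$ \emph{free} if it is adjacent to neither $u$ nor $v$. A \emph{rung} is a path from $L$ to $R$ whose internal vertices are free. Since $G$ has no square, $L$ is anticomplete to $R$. For every rung $P$, the set $H_P=P\cup\{u,v\}$ is a hole.

\begin{claim}\label{c:rungs}
There are $|L|$ disjoint rungs that pairwise touch.
\end{claim}

\bpc
Let $W'\subseteq W$ be the smallest prefix that contains $L$ and at least $|L|$ vertices of $R$. By Lemma~\ref{l:link}, there are $|L|$ disjoint rungs in $W'$. We show that any two disjoint rungs in $W'$ touch. Suppose that $A=a\dots a'$ and $B=b\dots b'$ are anticomplete rungs in $W'$, where $a,b\in L$.

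By Lemma~\ref{l:comp} applied to $u$ and $W'$, some path from $a'$ to $b'$ has its interior in $W'\sm N(u)$. So there is a path $C=c_1\dots c_k$ in $W'\sm(N(u)\cup A\cup B)$, with $k\geq1$, such that $c_1$ has a neighbor in $A$ and $c_k$ has a neighbor in $B$. Choose $C$ minimal. Then $c_1$ is its only vertex with a neighbor in $A$, and $c_k$ is its only vertex with a neighbor in $B$. Let $p$ be the neighbor of $c_1$ in $A$ closest to $a'$, and $q$ the neighbor of $c_k$ in $B$ closest to $b'$.

In the hole $u\,a'Ap\,c_1Cc_k\,qBb'\,u$, the vertex $v$ is adjacent to $u$ but not to $a'$ or $b'$. By~\eqref{eq:local}, it has no other neighbor in this hole. So all vertices of $C$ are free, $p\neq a$ and $q\neq b$. Now Lemma~\ref{l:path} applies to the hole $H_A$ and the path $c_1Cc_k\,qBb'\,u$. It shows that $a'$ is the only neighbor of $c_1$ in $A$. In the same way, $b'$ is the only neighbor of $c_k$ in $B$. Therefore $J=A\cup B\cup C\cup\{v\}$ is a hole. The neighbors of $u$ in $J$ are $v$, $a'$ and $b'$. They are pairwise non-adjacent, so $u$ is major for $J$.

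Suppose first that $|R\cap W'|=|L|$. Then $d_{W'}(u)=d_{W'}(v)$, so listing $W'$, then $v$, then $u$ gives an MCS ordering of the graph induced by $W'\cup\{u,v\}$. In this ordering all of $J$ precedes $u$, contrary to Lemma~\ref{l:local}.

So $|R\cap W'|>|L|$. By the minimality of $W'$, its last vertex belongs to $L$. Let $D$ be the $u$-component of $W'$ containing this vertex. Then $v$ has a neighbor in $D$, and so do $a'$ and $b'$ by Lemma~\ref{l:comp}(a). This contradicts Theorem~\ref{th:wheel} for $J$ and $u$.
\epc

\begin{claim}\label{c:common}
Every vertex of $X$ has a neighbor in every rung.
\end{claim}

\bpc
Suppose that $x\in X$ has no neighbor in the rung $P=\ell\dots r$, where $\ell\in L$. We first find a neighbor of $x$ in $L$ that has a neighbor in $P^*$.

By Lemma~\ref{l:comp} applied to $u$ and $W$, some path from $x$ to $r$ has its interior in $W\sm N(u)$. Let $xy_1\dots y_k$ be its initial segment up to the first vertex that has a neighbor in $P$. Then $k\geq1$, and no $y_i$ lies in $P\cup N(u)$. Let $p$ be the neighbor of $y_k$ in $P$ closest to $r$, and consider the hole
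\[
J=u\,x\,y_1\dots y_k\,pPr\,u .
\]
By~\eqref{eq:local}, $v$ is local for $J$. It is adjacent to $u$ and $x$ but not to $r$, so its neighbors in $J$ are among $u$, $x$ and $y_1$. Hence $p\neq\ell$, and $y_2,\dots,y_k$ are free. By Lemma~\ref{l:cap} applied to $H_P$, the vertex $y_1$ is not free, so $y_1\in L$. If $k\geq2$, then Lemma~\ref{l:path} applied to $H_P$ and the path $y_k\dots y_1v$ gives $p=\ell$, a contradiction. So $k=1$, and $p\neq r$ because $L$ is anticomplete to $R$. Thus $y=y_1$ is a neighbor of $x$ in $L$ with a neighbor in $P^*$.

Next we exchange the roles of $u$ and $v$. Lemma~\ref{l:comp} applied to $v$ and $W$ gives, in the same way, a hole
\[
J'=v\,x\,z_1\dots z_m\,qP\ell\,v .
\]
To repeat the argument, we only need to know that $u$ is local for $J'$. Suppose it is major. Let $\Sigma$ be the $u$-sector of $J'$ that contains the edge $v\ell$, and let $e$ be its end other than $v$. Since $u$ has at least three neighbors in $J'$, we have $e\neq x$. The set $\Sigma^*\cup(P\sm\{r\})\cup\{y\}$ is disjoint from $N[u]$. It is connected, because $\ell\in\Sigma^*$ and $y$ has a neighbor in $P^*$. Each of $v$, $x$ and $e$ has a neighbor in it, contrary to Theorem~\ref{th:wheel}. So $u$ is local for $J'$, and we obtain a neighbor $z\in R$ of $x$ with a neighbor in $P^*$.

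A path $P'$ from $y$ to $z$ with interior in $P^*$ is a rung. The neighbors of $x$ in $H_{P'}$ are exactly $y$, $v$, $u$ and $z$. So $G$ contains an even wheel, a contradiction.
\epc

\begin{claim}\label{c:clique}
$X$ is a clique.
\end{claim}

\bpc
Suppose that $x,x'\in X$ are non-adjacent. Let $P=\ell\dots r$ be a rung, where $\ell\in L$. By~(\ref{c:common}), both $x$ and $x'$ have neighbors in $P$. No vertex of $P$ is adjacent to both, since it would form a square with $x$, $x'$ and one of $u$, $v$.

Suppose that $x$ is major for $H_P$. A neighbor of $x'$ in $P$ is an internal vertex of some $x$-sector $\Sigma$. The set $\Sigma^*\cup\{x'\}$ is connected and disjoint from $N[x]$. It contains neighbors of $u$, of $v$ and of both ends of $\Sigma$. By Theorem~\ref{th:wheel}, the ends of $\Sigma$ are $u$ and $v$. So $\Sigma^*=P$, although $x$ has a neighbor in $P$. Hence $x$ is local for $H_P$, and similarly so is $x'$. After exchanging their names if necessary,
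\[
N(x)\cap P=\{\ell\}\qquad\text{and}\qquad N(x')\cap P=\{r\}.
\]

By Lemma~\ref{l:comp}, there is a path $Q$ from $x$ to $x'$ with interior in $W\sm N(u)$. Then $Q\cup\{u\}$ is a hole, and $|Q^*|\geq2$ since $G$ has no square. The vertex $v$ is adjacent to $x$, $u$ and $x'$, so by~\eqref{eq:local} all vertices of $Q^*$ are free. Hence $Q\cup\{v\}$ is also a hole, and $\ell,r\notin Q$. From here on, the roles of $(v,\ell,x)$ and $(u,r,x')$ are symmetric.

The vertex $\ell$ has exactly one more neighbor in $Q\cup\{v\}$ than in $Q\cup\{u\}$. As there is no even wheel, $\ell$ has at most two neighbors in $Q$. By Lemma~\ref{l:vertex}, if it has two, they are $x$ and the neighbor of $x$ in $Q$. The same holds for $r$ and $x'$. If both $\ell$ and $r$ have two neighbors in $Q$, then $P'=Q^*\cup\{\ell,r\}$ is a rung and $x$ has exactly four neighbors in $H_{P'}$, which is impossible. So we may assume that $N(\ell)\cap Q=\{x\}$.

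If no vertex of $Q^*$ has a neighbor in $P$, then $P\cup Q$ is a hole. The neighbors of $v$ in it are $\ell$, $x$ and $x'$, and $\ell x$ is the only edge among them, contrary to Lemma~\ref{l:vertex}. So let $c$ be the first vertex of $Q^*$, starting from $x$, with a neighbor in $P$. Since $x$ has no neighbor in $P^*$, the path $xQc$ is disjoint from $P$. Consider the hole $H=P\cup\{u,x\}$. The neighbors of $x$ in $H$ are $\ell$ and $u$, and $c$ is adjacent to neither. So by Lemma~\ref{l:path}, the path $cQx$ has length~$1$.

Now $c$ has exactly one more neighbor in $H$ than in $H_P$, namely $x$. As there is no even wheel, $c$ has at most two neighbors in $P$. If it has two, they are adjacent, by Lemma~\ref{l:vertex} applied to $H_P$. None of them is adjacent to $x$. Whether there are one or two, $c$ and $H$ contradict Lemma~\ref{l:vertex}.
\epc

\medskip
Take as branch sets the rungs given by~(\ref{c:rungs}) and the single vertices of $K=Z\cup X\cup\{u,v\}$. By~(\ref{c:clique}), $K$ is a clique. The rungs pairwise touch. Each rung has one end in $L$, which is adjacent to $v$ and to all of $Z$, and its other end is adjacent to $u$. By~(\ref{c:common}), it contains a neighbor of every vertex of $X$. So we have a clique minor with $|K|+|L|=d+1$ branch sets, each containing exactly one vertex of $T\cup\{v\}$.
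\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree} and Corollary~\ref{cor:hadwiger}]
For the theorem, apply Theorem~\ref{thm:mcs} to the last vertex of an MCS ordering.

If $G$ has no $K_t$ minor, then by Theorem~\ref{thm:mcs} the $i$th vertex of an MCS ordering has at most $\min(i-1,t-2)$ earlier neighbors. This gives the degeneracy, and coloring greedily along the ordering gives the two coloring bounds. Summing over $i$ bounds the number of edges. For sharpness, take the graph on $\{1,\dots,n\}$ in which distinct $i$ and $j$ are adjacent when $|i-j|\le t-2$. It is chordal and has tree-width at most $t-2$, so it has no $K_t$ minor. It has exactly the stated number of edges, and it contains $K_{t-1}$ when $n\geq t-1$.
\end{proof}

The proof is constructive.

\begin{corollary}
A graph $G\in\CC$ can be colored with at most $h(G)$ colors in linear time. One further maximum flow computation finds a clique minor whose order is at least the number of colors used.
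\end{corollary}

\begin{proof}
Compute an MCS ordering in linear time~\cite{TY} and color greedily. Let $v$ be a vertex with the most earlier neighbors. In the proof of Theorem~\ref{thm:mcs}, any $|L|$ disjoint rungs in $W'$ give the minor.
\end{proof}

The exclusion of even wheels from $\CC$ cannot be dropped. For even $n\geq10$, let $G$ be the intersection graph of the $n$ closed arcs $[i,i+2]$, with $i$ an integer, on a circle of length $n$. This graph is an antiprism, so it is $4$-regular and planar, and has no $K_5$ minor. It has no induced $K_{1,3}$, and hence no theta and no pyramid. The arcs of any hole cover the circle. So there is no square, and every vertex has a neighbor in every hole, which together rule out prisms.

\section{A possible extension to all even-hole-free graphs}\label{sec:open}

We expect that in every even-hole-free graph, the earlier neighbors of each vertex in an MCS ordering are the roots of a clique minor. This would prove Conjecture~\ref{conj:main}, but our construction does not give it. Take the pyramid whose three paths have length~$2$. Listing the apex, then its three neighbors, then the triangle $x,u,v$ gives an MCS ordering. Here $X=\{x\}$, and $x$ has no neighbor in the only rung, so~(\ref{c:common}) fails. The $K_4$ minor exists, but it uses the third path of the pyramid.

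When the vertices of such a pyramid are replaced by cliques, many branch sets must be extended at once. This calls for a packing of disjoint trees, where we needed only Menger's theorem. A natural first step would be to answer the following question. Let $K$ be a clique of an even-hole-free graph $G$, and consider the connected sets of $G\sm K$ that contain a neighbor of every vertex of $K$. Is the maximum number of disjoint such sets equal to the minimum number of vertices that meet them all? For $|K|=2$ this is Menger's theorem.

\end{document}
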